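\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb E}

\begin{document}

\title{Randomly removing $g$ handles without peeling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Borradaile, Lee, and Sidiropoulos (2010) showed that graphs of orientable or
non-orientable genus $g$ embed stochastically into planar graphs with
distortion $O(g^2)$, and Sidiropoulos (2010) lowered this to the optimal
$O(\log g)$. Both proofs combine the Peeling Lemma, the Klein--Plotkin--Rao
decomposition, and an embedding of a cut graph into random trees. We give a
short proof of the $O(\log g)$ bound that uses none of the three. Each vertex
scans $O(g)$ shortest paths in random order, and moves to a copy of a path
whenever that path is closer than the earlier ones. The analysis consists of
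one rounding estimate, a geometric series, and a count of the records in a
random permutation.
\end{abstract}

\section{Introduction}

Many optimization problems are easier on planar graphs than on graphs drawn on
other surfaces. When the objective is a sum of distances, one can transfer an
algorithm from the plane to a surface by replacing the input with a random
planar graph in which no distance shrinks and every distance grows little in
expectation. Bartal \cite{Bar96} used reductions of this kind with trees as the
target. The question here is how the expected growth, called the distortion,
depends on the genus $g$.

Indyk and Sidiropoulos \cite{IS07} obtained distortion $2^{O(g)}$. Borradaile,
Lee, and Sidiropoulos \cite{BLS10} obtained $O(g^2)$, together with a lower
bound of $\Omega(\log g)$. They bound the dilation of a minimum-length cut
graph, detach the rest of the graph from it with the Peeling Lemma \cite{LS09},
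and replace the cut graph by a random tree \cite{GNRS04}. The Peeling Lemma in
turn needs the random partitions of Klein, Plotkin, and Rao \cite{KPR93}.
Sidiropoulos \cite{Sid10} reached $O(\log g)$ within the same framework. His cut
graph is made of $O(g)$ shortest paths, and he embeds it into a random tree
through a hierarchy of alternating partitions.

We prove the $O(\log g)$ bound, and hence the $O(g^2)$ bound, by one direct
construction. No embedding or partitioning theorem is invoked. The only outside
facts are elementary ones about surfaces, recalled in
Section~\ref{sec:prelims}.

\medskip
\noindent{\bf Removing the handles without peeling.}
A graph $G$ of genus $g$ has $O(g)$ shortest paths whose union $X$ can be
\emph{collapsed to a point} so as to leave a planar graph $G/X$
(Section~\ref{sec:paths}). A path with an added apex, that is, a \emph{fan}, is
planar as well. Our target graph consists of fans over these paths and copies of
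$G/X$, glued together at single vertices.

Every vertex $v$ has a random \emph{portal} on each path, at a distance
comparable to its distance from that path (Section~\ref{sec:portals}). To find
the image of $v$, we start at a root, move through the portals of $v$ on closer
and closer paths, and finish in a copy of $G/X$ (Section~\ref{sec:embed}). The
steps shrink geometrically, so the stretch of an edge is governed by the first
path on which its ends disagree. A single path costs $O(1)$ in expectation, and
in a random order only $O(\log g)$ paths matter to a given edge.

The two kinds of pieces account for the savings. In a copy of $G/X$, the apex is
adjacent to \emph{all} neighbors of $X$. Every vertex therefore has a short
route to the apex, and $G\setminus X$ need not be partitioned into connected
pieces of small diameter. A fan, for its part, reproduces the distances of $G$
exactly, so no dilation has to be bounded.

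\medskip
\noindent{\bf Relation to earlier work.}
The closest proof is that of \cite{Sid10}. From it we take the use of shortest
paths and the three random choices: an order of the paths, a dyadic scale, and a
shift along the paths. These build on \cite{CKR04,FRT04,LS10}. Hanging copies of
a planar graph from cut vertices is the idea of the Peeling Lemma \cite{LS09}.
Rounding a point at the scale of its distance from a set is Whitney's device,
randomized in \cite{LN05}. The successively closer paths form a least-element
list in the sense of Cohen \cite{Coh97}, and such lists are known to encode
random tree embeddings \cite{KKMPT08,BGS17}. Lemma~\ref{lem:paths} is the
tree--cotree construction \cite{Epp03,EW05}, and the planarity of the collapsed
graph is used for separators in \cite{MS12}. What we add is the target graph and
its one-pass analysis.

\subsection{Preliminaries}
\label{sec:prelims}

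A \emph{metric graph} is a finite graph $G=(V,E)$ with non-negative edge
lengths, and $d_G$ is its shortest-path distance. We write $d=d_G$ for the input
graph. We may assume that the input is connected and has positive lengths, since
components can be treated separately and contracting the edges of length zero
does not raise the genus. For $\emptyset\ne X\subseteq V$, the graph $G/X$ is
obtained by identifying $X$ to one vertex and discarding loops and parallel
copies of edges.

\paragraph{Graphs on surfaces}
Our terminology follows \cite{MT01}. A sphere with $g$ handles has Euler genus
$2g$, and a sphere with $g$ cross caps has Euler genus $g$. If a connected graph
is drawn on a surface of the least possible Euler genus $\gamma$, then every
face is an open disk \cite{You63}, and the number $f$ of faces satisfies Euler's
formula $|V|-|E|+f=2-\gamma$. Gluing two planar graphs at one vertex gives a
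planar graph.

\paragraph{Metric embeddings}
A \emph{stochastic $D$-embedding of $G$ into planar graphs} is a random planar
metric graph $H$ with a random map $F:V\to V(H)$ such that, for all $u,v\in V$,
\[
d_H(F(u),F(v))\ge d(u,v)\ \text{ always,}
\qquad\text{and}\qquad
\E\,d_H(F(u),F(v))\le D\cdot d(u,v).
\]
It is enough to check the second inequality when $uv$ is an edge. The general
case follows by summing along a shortest path.

\section{Random planarization}

We first treat a single shortest path, then choose the paths, and finally
assemble the embedding.

\subsection{The portal lemma}
\label{sec:portals}

Choose $\alpha,\theta\in[0,1)$ uniformly and independently. The \emph{scales}
are $0$ and the numbers $2^{j+\alpha}$, $j\in\mathbb Z$. For a shortest path $P$
in $G$ and a vertex $v\in V$, let $s_P(v)$ be the least scale that is at least
$d(v,P)$.

\begin{lemma}[Portal Lemma]
\label{lem:portal}
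For every shortest path $P$ there is a map $p_P:V\to V(P)$, determined by
$\alpha$ and $\theta$, with the following properties.
\begin{enumerate}
\item[(a)] For every $v\in V$, we have $d(v,p_P(v))\le 4s_P(v)$.
\item[(b)] For $u,v\in V$, put $\Delta_P(u,v)=0$ if
$(s_P(u),p_P(u))=(s_P(v),p_P(v))$, and
$\Delta_P(u,v)=\max\{s_P(u),s_P(v)\}$ otherwise. Then
$\E\,\Delta_P(u,v)\le 5\,d(u,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the subscript $P$. Let $h(v)$ be the distance to $v$ from the first
vertex of $P$. Then $|h(u)-h(v)|\le d(u,v)$, with equality when $u,v\in V(P)$.
For $v\in V(P)$, set $p(v)=v$. For any other $v$, let $t(v)$ be the point of the
grid $s(v)(\mathbb Z+\theta)$ nearest to $h(v)$, and let $p(v)$ be the vertex of
$P$ whose $h$-value is nearest to $t(v)$. Ties go to the smaller value.

(a) Suppose $v\notin V(P)$, and let $w$ be a vertex of $P$ closest to $v$. Then
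$d(v,w)\le s(v)$, so $h(w)$ is within $\frac32 s(v)$ of $t(v)$. Hence so is
$h(p(v))$. This gives $d(w,p(v))\le 3s(v)$ and $d(v,p(v))\le 4s(v)$.

(b) Let $x=d(u,P)$ and $y=d(v,P)$. We may assume $x\ge y$, and also $x>0$, as
otherwise $\Delta(u,v)=0$. Thus $\Delta(u,v)\le s(u)<2x$. We claim that
\[
\Pr[s(u)\ne s(v)]\le \frac{2(x-y)}{x}.
\]
This is trivial if $y<x/2$. Otherwise, a scale falls in $[y,x)$ with probability
$-\log_2(y/x)$, and $-\log_2 q\le 2(1-q)$ for $q\in[\frac12,1]$ by convexity.
So the event $s(u)\ne s(v)$ contributes at most $4(x-y)\le 4\,d(u,v)$ to the
expectation.

Now fix any $\alpha$ for which $s(u)=s(v)=s$. The portals can differ only if
$t(u)\ne t(v)$, which requires a point of $s(\mathbb Z+\theta+\frac12)$ between
$h(u)$ and $h(v)$. This has probability at most $d(u,v)/s$, and then
$\Delta(u,v)\le s$. So this case contributes at most $d(u,v)$.
\end{proof}

\subsection{Planarizing sets of shortest paths}
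\label{sec:paths}

The next lemma is the only place where the surface appears.

\begin{lemma}
\label{lem:paths}
If $G$ can be drawn on a surface of orientable or non-orientable genus $g\ge1$,
then it has shortest paths $P_1,\dots,P_k$, with $1\le k\le 4g$, such that $G/X$
is planar for $X=\bigcup_i V(P_i)$.
\end{lemma}

\begin{proof}
If $G$ is planar, a one-vertex path will do. Otherwise draw $G$ on a surface
$\mathbb S$ of least Euler genus $\gamma$, so that $1\le\gamma\le 2g$ and the
$f$ faces are disks. Let $T$ be a shortest-path tree with root $r$. A tree does
not separate $\mathbb S$, so we can choose $f-1$ edges outside $T$ whose duals
form a spanning tree of the dual graph. Gluing the faces along these edges gives
one polygon. In other words, if $L$ is the set of the remaining edges outside
$T$, then cutting $\mathbb S$ along $T\cup L$ gives a disk. By Euler's formula,
\[
|L|=|E|-(|V|-1)-(f-1)=\gamma.
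\]

Suppose that $T$ has a leaf, other than $r$, that is not an end of an edge of
$L$. The two copies of its edge are consecutive on the boundary of the disk, and
gluing them back together leaves a disk. So we may delete this leaf from $T$.
When no such leaf remains, $T$ is the union of the at most $2\gamma$ shortest
paths from $r$ to the ends of the edges of $L$. Take these as the $P_i$.

Collapsing $T\cup L$ to a point collapses the boundary of the disk, and so turns
$\mathbb S$ into a sphere. On this sphere $X$ is a single point, and the edges
with an end outside $X$ are drawn without crossings.
\end{proof}

\subsection{Applying the Portal Lemma}
\label{sec:embed}

Take the paths of Lemma~\ref{lem:paths}, and number them $P_1,\dots,P_k$ in a
uniformly random order, independent of $\alpha$ and $\theta$. We write
$s_i,p_i,\Delta_i$ for $s_{P_i},p_{P_i},\Delta_{P_i}$.

\paragraph{The planar graph}
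For $i\le k$, let $B_i$ be the fan consisting of $P_i$ and a new vertex, its
\emph{apex}, adjacent to every vertex of $P_i$. Let $B_{k+1}=G/X$, whose apex is
the collapsed vertex. Let $H_0$ consist of one copy $z_0$ of an arbitrary vertex
of $G$. For $i=1,\dots,k+1$, form $H_i$ by gluing a fresh copy of $B_i$, by its
apex, to each vertex of $H_{i-1}$. All the $B_i$ are planar, so $H=H_{k+1}$ is
planar.

Each vertex $z$ of $H$ was created as a copy of some vertex $\pi(z)$ of $G$.
Give each edge $zz'$ of $H$ the length $d(\pi(z),\pi(z'))$. By the triangle
inequality,
\begin{equation}
\label{eq:dominate}
d_H(z,z')\ge d(\pi(z),\pi(z'))\qquad\text{for all } z,z'\in V(H).
\end{equation}
Equality holds when $z$ and $z'$ lie in the same fan, apex included, because
they are then joined by an edge or by a copy of a shortest path.

\paragraph{The map}
Each $v\in V$ passes through \emph{states} $(z_i(v),m_i(v))$, where $z_i(v)$ is
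a vertex of $H_i$. The initial state is $(z_0,\infty)$. For $i=1,\dots,k$:
\begin{itemize}
\item If $s_i(v)<m_{i-1}(v)$, then $v$ \emph{moves}. We let $z_i(v)$ be the copy
of $p_i(v)$ in the fan $B_i$ glued to $z_{i-1}(v)$, and set $m_i(v)=s_i(v)$.
\item Otherwise the state of $v$ does not change.
\end{itemize}
Every vertex moves at step $1$. For $1\le i\le k$, the rule and
Lemma~\ref{lem:portal}(a) give
\begin{equation}
\label{eq:near}
m_i(v)=\min_{j\le i}s_j(v)
\qquad\text{and}\qquad
d(v,\pi(z_i(v)))\le 4m_i(v).
\end{equation}
In particular $m_k(v)\ge d(v,X)$, and $m_k(v)=0$ exactly when $v\in X$. For
$v\in X$, the vertex $z_k(v)$ is thus a copy of $v$, and we set $F(v)=z_k(v)$.
For $v\notin X$, let $F(v)$ be the copy of $v$ in the graph $B_{k+1}$ glued to
$z_k(v)$. In both cases $\pi(F(v))=v$, so $F$ is non-contracting by
\eqref{eq:dominate}.

\begin{lemma}
\label{lem:tail}
For every $v\in V$ and $1\le i\le k$, we have $d_H(z_i(v),F(v))\le 12\,m_i(v)$.
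\end{lemma}

\begin{proof}
We omit $v$ from $z_i(v)$ and $m_i(v)$, and use downward induction on $i$. Let
$i=k$. There is nothing to prove if $v\in X$. Otherwise take a shortest path
from $v$ to $X$, and let $y$ be its last vertex outside $X$. Then
$d(v,y)\le m_k$, and $y$ is adjacent to the apex of $G/X$. From $F(v)$, follow
the copy of this path to the copy of $y$, and then take the edge to $z_k$. By
\eqref{eq:near}, the length of this walk is
\[
d(v,y)+d(y,\pi(z_k))\le m_k+(m_k+4m_k)\le 12m_k.
\]

Now assume the bound for some $i\ge2$. If $v$ does not move at step $i$, the
bound for $i-1$ is the same statement. If it moves, then $m_i\le m_{i-1}/2$,
since both are scales. The edge $z_{i-1}z_i$ has length at most
$4m_{i-1}+4m_i$ by \eqref{eq:near}, so
\[
d_H(z_{i-1},F(v))\le 4m_{i-1}+16m_i\le 12m_{i-1}.\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:main}
Every metric graph of orientable or non-orientable genus $g\ge1$ has a
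stochastic $D$-embedding into planar graphs with
$D=321+320\ln(4g)$. In particular, $D=O(\log(g+1))=O(g^2)$.
\end{theorem}

\begin{proof}
It remains to bound the expected stretch of an edge $uv$ of $G$. Call $i$ a
\emph{record} for $v$ if $d(v,P_i)<d(v,P_j)$ for all $j<i$. Rounding up to a
scale is monotone, so $v$ moves only at its records. Let $R$ be the set of
indices that are a record for $u$ or for $v$. We claim that, for every outcome
of the random choices,
\begin{equation}
\label{eq:edge}
d_H(F(u),F(v))\le d(u,v)+32\sum_{i\in R}\Delta_i(u,v).
\end{equation}

Suppose first that $u$ and $v$ have the same state at every step. Then
$m_k(u)=m_k(v)>0$, since the value $0$ would make $z_k(u)=z_k(v)$ a copy of both
$u$ and $v$. So $F(u)$ and $F(v)$ lie in the same copy of $G/X$, where an edge
of length $d(u,v)$ joins them.

Otherwise, let $i$ be the first step at which the states differ. At least one of
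$u,v$ moves at this step, so $i\in R$. Also
$(s_i(u),p_i(u))\ne(s_i(v),p_i(v))$, since this pair and the old state determine
the new state. Hence $\Delta_i(u,v)=\max\{s_i(u),s_i(v)\}$, which is at least
$m_i(u)$ and at least $m_i(v)$. Both $z_i(u)$ and $z_i(v)$ lie in the fan $B_i$
glued to $z_{i-1}(u)=z_{i-1}(v)$, one of them possibly as its apex. The equality
case of \eqref{eq:dominate}, together with \eqref{eq:near}, gives
\[
d_H(z_i(u),z_i(v))\le 4m_i(u)+d(u,v)+4m_i(v).
\]
Adding the bounds of Lemma~\ref{lem:tail} for $u$ and for $v$, we get
\[
d_H(F(u),F(v))\le d(u,v)+16\,(m_i(u)+m_i(v))\le d(u,v)+32\,\Delta_i(u,v),
\]
which proves \eqref{eq:edge}.

The set $R$ depends only on the order of the paths, and not on $\alpha$ or
$\theta$. Conditioning on the order and applying Lemma~\ref{lem:portal}(b) to
each term of \eqref{eq:edge}, we obtain
\[
\E\,d_H(F(u),F(v))\le \bigl(1+160\,\E|R|\bigr)\,d(u,v).
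\]
Among the first $i$ paths, at most one is strictly closer to $v$ than all the
others, and each of the $i$ paths is equally likely to come last. So $i$ is a
record for $v$ with probability at most $1/i$, and likewise for $u$. Therefore
$\E|R|\le 2\sum_{i=1}^k 1/i\le 2(1+\ln(4g))$.
\end{proof}

The random order is used only in the last paragraph. With any fixed order, the
trivial bound $|R|\le 4g$ gives distortion $O(g)$, which already implies the
theorem of \cite{BLS10}. Note also that the copies of the $B_i$ that no vertex
enters can be discarded without affecting the proof. At most $(k+1)|V|$ copies
remain, so $H$ can be taken to have polynomial size.

\section{Open problems}

The dependence on $g$ in Theorem~\ref{thm:main} is optimal, by the lower bound
of \cite{BLS10}. The construction does not address the question, raised in the
same paper, of embedding into planar \emph{subgraphs} of $G$, because it
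duplicates vertices and adds edges.

Section~\ref{sec:embed} applies to any $k$ shortest paths for which $G/X$ is
planar, whether or not they share an end. For paths with a common end, the
argument of \cite{Sid10} needs only that $G\setminus X$ be planar, and
Makarychev and Sidiropoulos \cite{MS12} use this to compute the embedding when
no drawing is given. We do not know whether that version has an equally short
proof.

\end{document}
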